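\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\De{\Delta}
\def\ep{\varepsilon}\def\ze{\zeta}\def\ka{\kappa}\def\la{\lambda}
\def\La{\Lambda}\def\si{\sigma}\def\ph{\varphi}\def\om{\omega}
\def\RR{\mathbb{R}}\def\To{\Rightarrow}\def\pa{\partial}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}\def\cN{\mathcal{N}}

\title{Empirical quantiles of independent Brownian motions:\\
exact conditions on the initial law and the topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swanson proved a functional central limit theorem for the empirical $\al$-quantile of $n$ iid Brownian motions whose initial law has a Schwartz density, positive at the quantile. We allow an arbitrary initial law and show that the theorem holds if and only if the initial quantile function is differentiable at $\al$. In particular, it holds at almost every level for every initial law. We also give necessary and sufficient conditions for convergence uniformly in the level. We then prove the increment bound conjectured by Swanson, with an optimal stretched exponential tail, and determine the H\"older spaces in which convergence takes place. The critical modulus is $h^{1/4}\log^{3/4}(1/h)$, which is larger than that of the limit process, and we compute the exact constant attached to it.
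\end{abstract}

\section{Introduction}\label{S:intro}

Picture $n$ identical particles diffusing in a channel so narrow that none can overtake another. Following Harris \cite{Ha}, one models them by running independent Brownian motions and relabeling them at each instant in increasing order. A particle in the interior of the file is hemmed in by its neighbors. For large $n$ it stays within a distance of order $n^{-1/2}$ of a deterministic curve, and on that scale its motion is approximately Gaussian.

This paper asks how far that description can be trusted. There are two places where it might break down. The first is near time zero: the particles may be released from a distribution with atoms, gaps or a singular part, and diffusion needs time to smooth these out. The second is over very short time intervals, during which a particle meets only a few others. We find the exact limits of the Gaussian description in both places.

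Let $\nu$ be any probability measure on $\RR$. Let $B=B(0)+Y$, where $B(0)$ has law $\nu$ and $Y$ is an independent standard Brownian motion. Write $\Phi(x,t)=P(B(t)\le x)$, and for $t>0$ let $u(\cdot,t)$ be the density of $B(t)$. For $\al\in(0,1)$, define
\[
q(\al,t)=\inf\{x:\Phi(x,t)\ge\al\},\qquad q_0(\al)=q(\al,0),\qquad w(\al,t)=\pa_\al q(\al,t).
\]
If $t>0$, then $w(\al,t)=1/u(q(\al,t),t)$. The derivative $w(\al,0)=q_0'(\al)$ need not exist.

Let $B_1,B_2,\ldots$ be independent copies of $B$, and let $B_{j:n}(t)$ be the $j$-th smallest of $B_1(t),\ldots,B_n(t)$. Fix ranks $j_n(\al)\in\{1,\ldots,n\}$ with $\sup_\al|j_n(\al)/n-\al|=o(n^{-1/2})$, and put
\[
Q_n(\al,t)=B_{j_n(\al):n}(t),\qquad F_n(\al,t)=n^{1/2}(Q_n(\al,t)-q(\al,t)).
\]
The main theorem of Swanson \cite{Sw11} says that $F_n(\al,\cdot)$ converges in law in $C[0,\infty)$ to a Gaussian process, provided that $\nu$ has a Schwartz density and a unique $\al$-quantile, at which the density is positive. Our first result replaces these hypotheses by a condition that is necessary as well as sufficient. We write $\To$ for convergence in law, which in $\ell^\infty$ spaces is understood as in \cite{VW}.

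\begin{thm}\label{T:main}
Let $\nu$ be arbitrary, let $K\subset(0,1)$ be compact, and let $T>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $F_n$ converges in law in $\ell^\infty(K\times[0,T])$ to a continuous process $F$.
\item As $\ep\to0$, the quotient $(q_0(\al+\ep)-q_0(\al))/\ep$ converges to a finite limit, uniformly in $\al\in K$.
\end{enumerate}
In that case $F$ is a centered Gaussian process with
\begin{equation}\label{cov}
E[F(\al,s)F(\be,t)]=w(\al,s)w(\be,t)\big(P(B(s)\le q(\al,s),B(t)\le q(\be,t))-\al\be\big).
\end{equation}
In particular, $F_n(\al,\cdot)$ converges in law in $C[0,\infty)$ if and only if $q_0$ is differentiable at $\al$.
\end{thm}

A monotone function is differentiable almost everywhere. Hence \emph{for every initial law, Swanson's theorem holds at almost every level $\al$}. No density or moment is needed. The derivative is allowed to vanish, as it does at levels interior to an atom, and at almost every level if $\nu$ is the Cantor measure. On the other hand, convergence fails if $\nu$ has a density with a jump at $q_0(\al)$.

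To treat all $n$ particles at once, including the extreme ones, it is natural to measure positions on the probability scale. Define
\[
Z_n(\al,t)=n^{1/2}(\Phi(Q_n(\al,t),t)-\al),\qquad
V_n(x,t)=n^{-1/2}\sum_{i=1}^n(1_{\{B_i(t)\le x\}}-\Phi(x,t)),
\]
the first for $t>0$ and the second for $t\ge0$. The criterion for these processes involves the concentration function $\La(h)=\sup_x\nu([x,x+h])$.

\begin{thm}\label{T:all}
Let $\nu$ be arbitrary and let $T>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $Z_n$ converges in law in $\ell^\infty((0,1)\times(0,T])$ to a tight limit.
\item $V_n$ converges in law in $\ell^\infty(\RR\times[0,T])$ to a tight limit.
\item $\La(h)\log\log(1/h)\to0$ as $h\downarrow0$.
\end{enumerate}
\end{thm}

Both theorems remain true for fractional Brownian motions of any Hurst index; see Remark \ref{R:fbm}.

We turn to short time intervals. Fix $\al$, drop it from the notation, and fix $I=[T_0,T]$ with $0\le T_0<T$. We assume:
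\begin{enumerate}
\item[(H)] either $T_0>0$, or in some neighborhood of $q_0(\al)$ the measure $\nu$ has a strictly positive density that is H\"older continuous of order $1/2$.
\end{enumerate}
Thus nothing is required of $\nu$ if $T_0>0$, and the hypotheses of \cite{Sw11} imply (H) for every $I$. In \cite[Section 4]{Sw11} it is conjectured that
\begin{equation}\label{conj}
P(|F_n(t)-F_n(s)|\ge\ep)\le C_p\,\ep^{-p}|t-s|^{p/4}\qquad(p>2)
\end{equation}
holds whatever the relative sizes of $n$, $\ep$ and $|t-s|$. The next theorem implies \eqref{conj} for all $n\ge1$ and $\ep>0$.

\begin{thm}\label{T:incr}
Assume (H). There are constants $C,c>0$ such that for all $n\ge1$, $s,t\in I$ and $\la>0$,
\[
P(|F_n(t)-F_n(s)|>\la|t-s|^{1/4})\le
\begin{cases}
C\exp(-c\la^{4/3})&\text{if }\la|t-s|^{1/4}\le n^{1/2},\\
C\exp(-c\la)&\text{otherwise.}
\end{cases}
\]
\end{thm}

Neither the exponent $4/3$ nor the H\"older order in (H) can be improved; see Remark \ref{R:sharp}.

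For a nondecreasing function $\om:(0,\infty)\to(0,\infty)$ and $g\in C(I)$, let
\[
[g]_{\om,h}=\sup\Big\{\frac{|g(t)-g(s)|}{\om(t-s)}:s,t\in I,\ 0<t-s\le h\Big\},\qquad [g]_\om=[g]_{\om,T}.
\]
Let $C_\om(I)$ be the separable Banach space of those $g$ with $[g]_{\om,h}\to0$ as $h\downarrow0$, normed by $\|g\|_\infty+[g]_\om$. Finally, set
\[
\om_*(h)=h^{1/4}(\log(1/h)\vee3)^{3/4},\qquad c_*=(2/3)^{3/4}\max_{t\in I}w(t)^{1/2}.
\]

\begin{thm}\label{T:mod}
Assume (H), and let $F$ be the continuous centered Gaussian process on $I$ with covariance \eqref{cov}.
\begin{enumerate}[(i)]
\item For every $\eta>0$, $\lim_{h\downarrow0}\limsup_{n\to\infty}P(|[F_n]_{\om_*,h}-c_*|>\eta)=0$.
\item $[F_n]_{\om_*}\To[F]_{\om_*}\vee c_*$.
\item $F_n\To F$ in $C_\om(I)$ if and only if $\om(h)/\om_*(h)\to\infty$ as $h\downarrow0$.
\end{enumerate}
\end{thm}

In particular, convergence holds in the H\"older norm of every order less than $1/4$. The limit $F$ is Gaussian with $E|F(t)-F(s)|^2\le C|t-s|^{1/2}$, so its own modulus of continuity is $O(h^{1/4}\log^{1/2}(1/h))$. Thus there are spaces $C_\om(I)$ that contain $F$ and every $F_n$, but in which convergence fails.

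Let us place these results among the earlier ones. The subdiffusive behavior of a tagged particle was established in \cite{Ha} and \cite{DGL} for infinite systems in equilibrium. Before \cite{Sw11}, Swanson \cite{Sw07} had treated the median with $\nu=\de_0$. Kuelbs, Kurtz and Zinn \cite{KKZ} brought empirical process theory to the problem. As a case of a general theorem, they proved that $V_n$ converges when $\nu$ has a bounded density, and they showed that it does not converge when $\nu=\de_0$. Theorem \ref{T:all} locates the boundary between these two examples. It includes the Cantor measure, and it excludes some absolutely continuous laws, such as one with $\Phi(x,0)=1/\log\log(1/x)$ for small $x>0$.

Kuelbs and Zinn \cite{KZ1,KZ2} combined \cite{KKZ} with the inversion method of Vervaat \cite{Ve} to obtain quantile limit theorems, uniform in the level, for many processes. For Brownian motion up to time zero, their results cover $\nu=\de_0$ and initial laws with a uniformly continuous density that is bounded below near the quantiles. Both cases satisfy condition (ii) of Theorem \ref{T:main}. Kevei and Mason \cite{KM1,KM2} proved strong approximations and Bahadur--Kiefer representations for fractional Brownian motions started at the origin. Note that Theorem \ref{T:main} cannot be obtained by inverting a limit theorem for $V_n$ on $[0,T]$, since by Theorem \ref{T:all} there may be none. The behavior of a sample quantile at one fixed time is classical \cite{Sm}, and the necessity in Theorem \ref{T:main} is an argument of that kind. The work lies in the sufficiency.

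For Theorem \ref{T:incr} we use the random walk representation of \cite[Theorem 5.1]{Sw11}. The non-Gaussian large deviations of a single increment in an infinite file have been computed in the physics literature \cite{HSD,KMS}. Theorem \ref{T:mod} reflects the far tail of these deviations. A similar thresholding of a critical H\"older seminorm was found for partial sums by K\"ohne and Mies \cite{KoM}.

\section{Convergence away from time zero}\label{S:away}

In this section $\nu$ is arbitrary. The letters $C,c$ stand for positive constants whose values may vary, and $\ze$ is a standard normal variable. Probabilities are outer probabilities where necessary.

We realize $B(0)$ as $q_0(U(0))$, with $U(0)$ uniform on $(0,1)$ and independent of $Y$. For $t>0$ we put $U(t)=\Phi(B(t),t)$. For every $t\ge0$, then, $U(t)$ is uniform and $B(t)=q(U(t),t)$. Let $(U_i,Y_i)$ be the corresponding objects for $B_i$, and define
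\[
W_n(\be,t)=n^{-1/2}\sum_{i=1}^n(1_{\{U_i(t)\le\be\}}-\be),\qquad 0\le\be\le1.
\]
Thus $V_n(x,t)=W_n(\Phi(x,t),t)$. The finite-dimensional distributions of $W_n$ converge to those of the centered Gaussian process $G$ with covariance $P(U(s)\le\al,U(t)\le\be)-\al\be$.

Let $D(\al,\ga,t)=(q(\ga,t)-q(\al,t))/(\ga-\al)$, with $D(\al,\al,t)=w(\al,t)$ when this exists. If $\ga=U_{j_n(\al):n}(t)$, then
\begin{equation}\label{FDZ}
Z_n(\al,t)=n^{1/2}(\ga-\al),\qquad F_n(\al,t)=D(\al,\ga,t)Z_n(\al,t).
\end{equation}
We use the first formula to define $Z_n$ at $t=0$. At least $j_n(\al)$ of the $U_i(t)$ are at most $\ga$, and fewer than $j_n(\al)$ are less than $\ga$. Hence
\begin{equation}\label{invert}
W_n(\ga-,t)-o(1)\le-Z_n(\al,t)\le W_n(\ga,t)+o(1),
\end{equation}
where $o(1)$ is deterministic and uniform in $\al$ and $t$.

We shall also need the probability that a particle has changed sides of a quantile curve,
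\[
\psi(\be,t)=E|1_{\{U(t)\le\be\}}-1_{\{U(0)\le\be\}}|.
\]
This function is continuous for $t>0$, and $|\psi(\be,t)-\psi(\ga,t)|\le2|\be-\ga|$. The next two lemmas are proved in the appendix. Their constants do not depend on $\nu$.

\begin{lemma}\label{L:kernel}
Let $t>0$ and $r=t^{1/2}$.
\begin{enumerate}[(a)]
\item $ru(x,t)\le C\La(r)$ and $|\pa_t\Phi(x,t)|\le C/t$.
\item If $|y-x|\le r$, then $|\Phi(y,0)-\Phi(x,t)|\le Cru(x,t)$.
\item $\psi(\be,t)\le Cr/w(\be,t)\le C\La(r)$ for $0<\be<1$.
\end{enumerate}
\end{lemma}

Recall that the bracketing number $\cN_{[\,]}(\ep)$ of a class of random variables is the least number of order intervals $[g_1,g_2]$ with $\|g_2-g_1\|_2\le\ep$ that cover the class.

\begin{lemma}\label{L:bracket}
For every $a>0$, the class $\{1_{\{U(t)\le\be\}}:0\le\be\le1,\ a\le t\le ea\}$ satisfies $\cN_{[\,]}(\ep)\le C\ep^{-14}$ for $0<\ep\le2$, where $C$ does not depend on $a$.
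\end{lemma}

The following is essentially contained in \cite{KKZ,KZ1}. We give the short proof in the form that we need.

\begin{prop}\label{P:away}
Let $0<\tau<T$ and $S=\{0\}\cup[\tau,T]$. Then $G$ has a continuous version on $[0,1]\times S$, and $W_n\To G$ in $\ell^\infty([0,1]\times S)$. Moreover, for compact $K\subset(0,1)$,
\[
\sup_{(0,1)\times S}|Z_n+W_n|\to0\quad\text{and}\quad\sup_{K\times[\tau,T]}|F_n+wW_n|\to0\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
A class with $\int_0^1(\log\cN_{[\,]}(\ep))^{1/2}d\ep<\infty$ satisfies the uniform central limit theorem, with a limit whose paths are continuous for the $L^2$ distance (\cite{Os}; see \cite[Section 2.5.2]{VW}). Lemma \ref{L:bracket} and the obvious brackets at time zero verify this condition. The map $(\be,t)\mapsto1_{\{U(t)\le\be\}}$ is continuous from $[0,1]\times S$ to $L^2$, so the first assertion follows.

By \eqref{invert}, $\sup|Z_n|$ is bounded in probability. Hence $\ga-\al\to0$ uniformly, in probability. Now \eqref{invert} and the asymptotic equicontinuity of $W_n$ give the first limit. The second follows from \eqref{FDZ}, because $q$ is smooth on $(0,1)\times(0,\infty)$.
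\end{proof}

\section{Outline of the remaining proofs}

In view of Proposition \ref{P:away}, Theorems \ref{T:main} and \ref{T:all} are statements about small times. We cut the time axis into blocks $[e^{-k-1},e^{-k}]$. By Lemma \ref{L:bracket} the blocks have uniformly bounded complexity, and controlling all of them together costs a factor $(\log k)^{1/2}$ on the $k$-th. So $W_n(\be,t)-W_n(\be,0)$ is roughly at most $(\psi(\be,t)\log\log(1/t))^{1/2}$. This accounts for the condition in Theorem \ref{T:all}.

In Theorem \ref{T:main} this quantity need not be small. However, Lemma \ref{L:kernel}(c) supplies a dichotomy. If few particles have changed sides, then $W_n$ has hardly moved. If many have, then the density is so large that the factor $D$ in \eqref{FDZ} suppresses the fluctuations. It remains to control $D$, which is a deterministic problem about the heat equation.

The exponents in Theorems \ref{T:incr} and \ref{T:mod} have the following heuristic origin. Near the tagged particle the mean spacing is $w/n$. One way for it to advance by $z$ in a very short time $\de$ is to find an empty interval of length $z$ ahead, and then to cross it. The probability of this is about
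\[
\exp\Big(-\frac{nz}{w}-\frac{z^2}{2\de}\Big).
\]
With $n^{1/2}z=\la\de^{1/4}$, the smallest possible cost in the exponent is $\frac32w^{-2/3}\la^{4/3}$. Equating this to $\log(1/\de)$ gives $\om_*$ and $c_*$. Sections \ref{S:incr} and \ref{S:mod} show that there is no cheaper mechanism, and that this one does occur.

\section{Small times and the initial law}\label{S:small}

Let $I_k=[e^{-k-1},e^{-k}]$.

\begin{lemma}\label{L:block}
There is an absolute constant $C$ with the following property. If $n\ge1$, $k\ge2$ and $1/k\le v\le2$, then with probability at least $1-k^{-2}$,
\[
\sup\{|W_n(\be,t)-W_n(\be,0)|:t\in I_k,\ \psi(\be,t)<v\}\le C\big((v\log k)^{1/2}+n^{-1/2}\log k\big).
\]
\end{lemma}

\begin{proof}
The supremum, say $X$, is that of the empirical process over a class of variables $g$ with $|g|\le1$ and $Eg^2<v$. By Lemma \ref{L:bracket}, this class has $\cN_{[\,]}(\ep)\le C\ep^{-16}$. Hence
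\[
\mathcal J:=\int_0^{\sqrt v}(1+\log\cN_{[\,]}(\ep))^{1/2}d\ep\le C(v\log k)^{1/2}.
\]
The bracketing maximal inequality \cite[Lemma 3.4.2]{VW} states that $EX\le C(\mathcal J+\mathcal J^2/(vn^{1/2}))$.

The $U_i$ and $\psi$ are continuous for $t>0$, and $W_n$ is right-continuous in $\be$. So $X$ is unchanged if $\be$ and $t$ are restricted to be rational. Talagrand's inequality for countable classes (\cite{Ta}, in the form of \cite{Ma}) then gives
\[
P\big(X>2EX+C(vx)^{1/2}+Cn^{-1/2}x\big)\le e^{-x},\qquad x>0.
\]
Take $x=2\log k$.
\end{proof}

The next lemma shows that differentiability of $q_0$ survives the heat flow, uniformly as $t\downarrow0$.

\begin{lemma}\label{L:quot}
Assume condition (ii) of Theorem \ref{T:main}. Then $w(\cdot,0)$ is continuous on $K$, and
\[
\lim_{\rho\downarrow0}\ \sup\{|D(\al,\ga,t)-w(\al,0)|:\al\in K,\ |\ga-\al|\le\rho,\ 0\le t\le\rho\}=0.
\]
\end{lemma}

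\begin{proof}
If $\al,\al'\in K$ are close, then $w(\al,0)$ and $w(\al',0)$ are both close to $D(\al,\al',0)$. This proves continuity. In the second claim, the case $t=0$ is the hypothesis, and the case $\ga=\al$ follows from the others by letting $\ga\to\al$. So it suffices to take sequences $\al_l\to\al$ in $K$, $0\ne\ep_l\to0$ and $0<t_l\to0$, and to show that
\[
D_l:=D(\al_l,\al_l+\ep_l,t_l)\to a:=w(\al,0).
\]
Put $x_l=q_0(\al_l)$ and $r_l=t_l^{1/2}$. For each $\eta>0$ there is $\rho>0$ such that, for all large $l$,
\begin{equation}\label{lin}
|q_0(\al_l+\ep)-x_l-a\ep|\le\eta|\ep|\qquad\text{whenever }|\ep|\le\rho.
\end{equation}

\emph{The case $a>0$.} Let $g_l(y)=\Phi(x_l+y,0)-\al_l-y/a$. Recall that $q_0(\be)\le x$ if and only if $\be\le\Phi(x,0)$. If $\eta<a$, then \eqref{lin} shows that $\Phi(x_l+y,0)-\al_l$ lies between $y/(a+\eta)$ and $y/(a-\eta)$ for $|y|<(a-\eta)\rho$. Also $|g_l(y)|\le1+|y|/a$ for all $y$. Hence for every $\eta>0$ there is $C_\eta$ such that $|g_l(y)|\le\eta|y|+C_\eta y^2$ for all $y$ and all large $l$. For any sequence $y_l\to0$, it follows that
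\begin{align}
\Phi(x_l+y_l,t_l)-\al_l-y_l/a&=E[g_l(y_l+r_l\ze)]=o(|y_l|+r_l),\label{heat1}\\
r_l\big(u(x_l+y_l,t_l)-1/a\big)&=E[\ze g_l(y_l+r_l\ze)]=o(|y_l|+r_l).\label{heat2}
\end{align}
Given $\ep_l'\to0$, apply \eqref{heat1} at $y_l=a\ep_l'\pm\theta(|\ep_l'|+r_l)$, with $\theta>0$ arbitrary. By monotonicity,
\begin{equation}\label{heat3}
q(\al_l+\ep_l',t_l)=x_l+a\ep_l'+o(|\ep_l'|+r_l).
\end{equation}
Along the indices with $|\ep_l|\ge r_l$, we get $D_l\to a$ from \eqref{heat3} with $\ep_l'=\ep_l$ and $\ep_l'=0$. Along the others, the mean value theorem and \eqref{heat3} give $D_l=1/u(x_l+y_l,t_l)$ with $y_l=O(r_l)$. Then $D_l\to a$ by \eqref{heat2}.

\emph{The case $a=0$.} Fix $\eta$ and $\rho$ as in \eqref{lin}. Take $l$ so large that $\theta:=\max(2|\ep_l|,r_l/\eta)\le\rho$. Let $A$ be the interval with endpoints $q(\al_l,t_l)$ and $q(\al_l+\ep_l,t_l)$. For $x\in A$ we have $|\Phi(x,t_l)-\al_l|\le\theta/2$.

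If $x\in A$ and $x>x_l+2\eta|\ep_l|$, then $q_0(\al_l+\theta)\le x_l+\eta\theta<x+r_l$, so $\Phi(x+r_l,0)\ge\al_l+\theta$. Likewise, if $x<x_l-2\eta|\ep_l|$, then $\Phi(x-r_l,0)<\al_l-\theta$. In either case Lemma \ref{L:kernel}(b) gives
\[
Cr_lu(x,t_l)\ge\theta/2\ge r_l/(2\eta).
\]
So $u(\cdot,t_l)\ge1/(2C\eta)$ on $A$, except on a set of length at most $4\eta|\ep_l|$. Since $\int_Au(x,t_l)\,dx=|\ep_l|$, the length of $A$ is at most $(4+2C)\eta|\ep_l|$. That is, $0\le D_l\le(4+2C)\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (ii). We shall show that for every $\eta>0$,
\begin{equation}\label{goal}
\lim_{\tau\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{\al\in K,\,0\le t\le\tau}|F_n(\al,t)+w(\al,0)W_n(\al,0)|>\eta\Big)=0.
\end{equation}
At $t=0$ the expression tends to zero uniformly in probability, by \eqref{FDZ}, (ii) and Proposition \ref{P:away}.

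Consider next $0<t\le n^{-2}$. For small $t$ we have $P(|Y(t)|>t^{1/3})\le t$, which implies
\[
q_0(\al-t)-t^{1/3}\le q(\al,t)\le q_0(\al+t)+t^{1/3}.
\]
So $|q(\al,t)-q_0(\al)|\le Ct^{1/3}$ on $K$. In particular, $F_n(\al,\cdot)$ is continuous at $0$. With probability tending to one, $|Y_i(t)|\le n^{-2/3}$ for all $i\le n$ and $t\le n^{-2}$. Order statistics are $1$-Lipschitz for the maximum norm, so on this event $|F_n(\al,t)-F_n(\al,0)|\le Cn^{-1/6}$ for all $\al\in K$ and $t\le n^{-2}$.

It remains to treat $n^{-2}\le t\le\tau=e^{-k_0}$. Each such $t$ lies in some $I_k$ with $k_0\le k\le2\log n$. Fix $\eta\in(0,1)$. Choose $M\ge1$ so that $P(\sup_\be|W_n(\be,0)|>M)\le\eta$ for all $n$. Apply Lemma \ref{L:block} with $v=2$ and with $v=1/k$, and use the asymptotic equicontinuity of $W_n(\cdot,0)$. If $k_0$ and then $n$ are large, the following hold with probability at least $1-3\eta$, for all $k_0\le k\le2\log n$, $t\in I_k$ and $\be,\be'\in[0,1]$:
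\begin{align}
&|W_n(\be,0)|\le M,\qquad|W_n(\be,t)|\le k,\label{good1}\\
&|W_n(\be,t)-W_n(\be,0)|\le\eta\quad\text{if }\psi(\be,t)<1/k,\label{good2}\\
&|W_n(\be,0)-W_n(\be',0)|\le\eta\quad\text{if }|\be-\be'|\le4n^{-1/2}\log n.\label{good3}
\end{align}
Work on this event. Let $\al\in K$, $t\in I_k$, $\ga=U_{j_n(\al):n}(t)$ and $D=D(\al,\ga,t)$. By \eqref{invert} and \eqref{good1}, $|Z_n(\al,t)|\le k+1$, so $|\ga-\al|\le3n^{-1/2}\log n$. By Lemma \ref{L:quot}, we may assume that $k_0$ and $n$ are so large that $|D-w(\al,0)|\le\eta/M$. Then \eqref{FDZ} gives
\begin{equation}\label{split}
|F_n(\al,t)+w(\al,0)W_n(\al,0)|\le D\,|Z_n(\al,t)+W_n(\al,0)|+\eta.
\end{equation}

Suppose $\psi(\ga,t)<1/k$. Then \eqref{good2} applies to all $\be$ near $\ga$. By \eqref{invert} and \eqref{good3}, $|Z_n(\al,t)+W_n(\al,0)|\le3\eta$. So \eqref{split} is at most $(4+3\max_Kw(\cdot,0))\eta$.

Suppose instead that $\psi(\ga,t)\ge1/k$. For large $n$ we have $2|\ga-\al|\le1/(2k)$, so $\psi(\be,t)\ge1/(2k)$ for every $\be$ between $\al$ and $\ga$. Lemma \ref{L:kernel}(c) gives $w(\be,t)\le Cke^{-k/2}$ for these $\be$, and hence $D\le Cke^{-k/2}$. So \eqref{split} is at most $Cke^{-k/2}(k+1+M)+\eta$, which is less than $2\eta$ if $k_0$ is large. This proves \eqref{goal}.

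By \eqref{goal}, Proposition \ref{P:away} and the continuity of $w(\cdot,0)$, the sequence $F_n$ is asymptotically equicontinuous on $K\times[0,T]$, and its finite-dimensional distributions converge to those of $-wG$. This gives (i); see \cite[Section 1.5]{VW}. The covariance of $wG$ is \eqref{cov}. Indeed, the events $\{U(t)\le\al\}$ and $\{B(t)\le q(\al,t)\}$ coincide whenever $w(\al,t)>0$.

Conversely, assume (i). For $t>0$, $F(\al,t)$ is centered normal by Proposition \ref{P:away}. By continuity, so is $F(\al,0)$. Write its variance as $\al(1-\al)a(\al)^2$, where $a\ge0$ is continuous on $K$. Let $\al_n\to\al$ in $K$, write $a=a(\al)$, and let
\[
g_n(z)=n^{1/2}(q_0(\al_n+n^{-1/2}z)-q_0(\al_n)),\qquad\xi_n=Z_n(\al_n,0).
\]
Then $g_n$ is nondecreasing, $\xi_n\To\xi\sim N(0,\al(1-\al))$, and $g_n(\xi_n)=F_n(\al_n,0)\To a\xi$. If $g_n(z)\ge az+\eta$ along a subsequence, with $\eta>0$, then
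\[
P(\xi\ge z)\le\limsup_{n\to\infty}P(g_n(\xi_n)\ge az+\eta)\le P(a\xi\ge az+\eta).
\]
This is false both for $a>0$ and for $a=0$. A symmetric argument rules out $g_n(z)\le az-\eta$, so $g_n(z)\to az$. Take $z=\pm1$. Since $K$ is compact and $\al_n$ was arbitrary, the quotient in (ii) converges uniformly to $a(\cdot)$ along $\ep=\pm n^{-1/2}$. Monotonicity of $q_0$ extends this to all $\ep\to0$.

The last assertion of the theorem is the case $K=\{\al\}$, with $T$ arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Assume (iii). Then $\nu$ has no atoms, so $U(0)=\Phi(B(0),0)$. Fix $\eta>0$ and let $k_n=\lceil\exp(\eta n^{1/2})\rceil$. By Lemma \ref{L:kernel}(c), for $t\in I_k$ we have
\[
\psi(\be,t)<v_k:=\min(2,\ k^{-1}+C\La(e^{-k/2})),
\]
and (iii) gives $v_k\log k\to0$. By Lemma \ref{L:block}, if $k_0$ and $n$ are large, then with probability at least $1-\eta$,
\begin{equation}\label{nearzero}
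\sup_\be|W_n(\be,t)-W_n(\be,0)|\le C\eta
\end{equation}
for all $t\in[e^{-k_n},e^{-k_0}]$.

Now let $h_n=e^{-k_n/4}$. By scaling and Markov's inequality, outside an event of probability at most $Cnh_n\to0$ we have $|Y_i(t)|\le h_n$ for all $i\le n$ and $t\le e^{-k_n}$. Lemma \ref{L:kernel}(a,b) then gives, for these $i$ and $t$,
\[
|U_i(t)-U_i(0)|\le|\Phi(B_i(t),t)-\Phi(B_i(t),0)|+\La(h_n)\le C\La(h_n)=:\ep_n.
\]
Since $\log\log(1/h_n)\sim\eta n^{1/2}$, condition (iii) gives $n^{1/2}\ep_n\to0$. By monotonicity of the empirical distribution function,
\[
|W_n(\be,t)-W_n(\be,0)|\le n^{1/2}\ep_n+\sup_{|\be'-\be|\le\ep_n}|W_n(\be',0)-W_n(\be,0)|,
\]
and the right side tends to zero uniformly in probability. So \eqref{nearzero} holds on all of $[0,e^{-k_0}]$ with probability at least $1-2\eta$, for large $n$. With Proposition \ref{P:away}, this shows that $W_n\To G$ in $\ell^\infty([0,1]\times[0,T])$, with a continuous limit. Now (ii) follows by composition with $\Phi$, and (i) follows from \eqref{invert} as in Proposition \ref{P:away}.

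Conversely, each of (i) and (ii) implies that $G$ has a tight version in $\ell^\infty((0,1)\times(0,T])$. Let $\cN(\ep)$ be the covering number of the index set for the $L^2$ distance of $G$. Tightness means that $\cN(\ep)$ is finite and the paths are uniformly continuous for this distance \cite[Example 1.5.10]{VW}. By Sudakov's theorem \cite[Corollary 3.19]{LT}, it follows that
\begin{equation}\label{sud}
\ep^2\log\cN(\ep)\to0\qquad\text{as }\ep\downarrow0.
\end{equation}
For small $h$, choose $x$ with $\nu([x,x+h])\ge\La(h)/2$. Consider the times $Te^{-i}$, $i\ge0$, that are at least $h^2$. There are at least $\log(T/h^2)$ of them. If $s$ and $t$ are two distinct such times, then the correlation of $Y(s)$ and $Y(t)$ is at most $e^{-1/2}$, so
\[
P(Y(s)\le-s^{1/2},\ Y(t)>0)\ge c.
\]
Hence, given any value of $B(0)$ in $[x,x+h]$, the variable $1_{\{B(s)\le x\}}-1_{\{B(t)\le x\}}$ takes each of the values $\pm1$ with probability at least $c$. Its variance is therefore at least $c\La(h)$. This variance equals $E|G(\Phi(x,s),s)-G(\Phi(x,t),t)|^2$, so
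\[
\cN(c\La(h)^{1/2})\ge\log(T/h^2).
\]
Finiteness of $\cN$ forces $\La(h)\to0$, and then \eqref{sud} gives (iii).
\end{proof}

\begin{remark}\label{R:fbm}
The Markov property has not been used so far. We have used only that $Y$ is a continuous centered Gaussian process with $EY(t)^2=t$; that $Y(a\,\cdot)$ has the law of $a^{1/2}Y$; that $Y$ has an integrable H\"older constant of some order on $[1,e]$; and that the correlation of $Y(s)$ and $Y(t)$ is bounded away from $1$ for $t\ge es$. The H\"older order affects only the power of $\ep$ in the bracketing numbers. All of this holds for $Y(t)=B^H(t^{1/(2H)})$, where $B^H$ is a fractional Brownian motion. After a time change, Theorems \ref{T:main} and \ref{T:all} therefore hold as stated for $B(0)+B^H$, for every $H\in(0,1)$.
\end{remark}

\section{A random walk estimate for the increments}\label{S:incr}

From now on $\al$ is fixed, $j=j_n(\al)$, and (H) is in force. Constants may depend on $\nu$, $\al$, $I$ and the sequence of ranks. We use (H) through the following lemma, which is proved in the appendix.

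\begin{lemma}\label{L:tube}
There is an interval $J=[\al-b,\al+b]\subset(0,1)$, $b>0$, such that $w$ is continuous and strictly positive on $J\times I$, and for $\be\in J$, $s,t\in I$ and $r>0$,
\begin{gather*}
|q(\be,t)-q(\be,s)|\le C|t-s|^{1/2},\qquad|w(\be,t)-w(\be,s)|\le C|t-s|^{1/4},\\
P(|B(s)-q(\be,s)|\le r)\le Cr.
\end{gather*}
\end{lemma}

Since $|j-n\al|\le Cn^{1/2}$, Hoeffding's inequality gives
\begin{equation}\label{hoef}
P(|U_{j:n}(s)-\al|>\ka)\le Ce^{-n\ka^2},\qquad\ka>0.
\end{equation}
Fix $s<t$ in $I$ and $\la>0$, and put
\[
\de=t-s,\qquad m=n\de^{1/2},\qquad z=n^{-1/2}\la\de^{1/4},\qquad d=z+q(t)-q(s).
\]
Here $z$ is the gap to be crossed, and $m$ is the order of the number of particles within diffusive reach of the tagged one. Note that
\begin{equation}\label{params}
nz=\la m^{1/2},\qquad z^2/\de=\la^2/m,\qquad|d-z|\le C\de^{1/2}.
\end{equation}
We estimate the probability of
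\[
\cE=\{F_n(t)-F_n(s)>\la\de^{1/4}\}=\{Q_n(t)-Q_n(s)>d\}.
\]
Every bound for $\cE$ also holds for downward increments. To see this, replace $B$, $\al$ and $j$ by $-B$, $1-\al$ and $n+1-j$, which preserves (H) and $w(t)$.

Let $P_\be$ denote conditioning on $U_{j:n}(s)=\be$. With $x=q(\be,s)$, define
\begin{gather*}
a=P(U(s)\le\be,\ B(t)>x+d),\qquad y=\Phi(x+d,t)-\be,\qquad\Gamma=\exp(-d_+^2/(2\de)),\\
\mu_1=\frac{(j-1)a}{\be},\qquad\mu_2=\frac{(n-j)(a+y)}{1-\be}.
\end{gather*}
The next lemma is an exponential form of the representation in \cite[Theorem 5.1]{Sw11}. It keeps track of the tagged particle's own displacement, which matters when $m$ is small.

\begin{lemma}\label{L:RW}
For every $\be\in(0,1)$ we have $P_\be(\cE)\le\Gamma+\mu_1\le n\Gamma$, and for every $\xi\ge1$,
\begin{equation}\label{chern}
P_\be(\cE)\le\min(1,\Gamma+\xi^{-1})\exp\big(\mu_1(\xi-1)-\mu_2(1-\xi^{-1})\big).
\end{equation}
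If $\be\in J$, then $na\le Cm\Gamma$, so that $\mu_1\le Cm\Gamma$, and
\begin{equation}\label{shift}
|x+d-q(\be,t)-z|\le C|\be-\al|\de^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Under $P_\be$, after relabeling, the particles are independent: $j-1$ of them are conditioned on $U(s)<\be$, one is at $x$ at time $s$, and $n-j$ are conditioned on $U(s)>\be$. Let $S_1$ count those of the first group that are above $x+d$ at time $t$. Let $\chi$ indicate the same event for the middle particle. Let $S_2$ count those of the last group that are not above $x+d$ at time $t$.

Since $P(U(s)>\be,B(t)\le x+d)=a+y$, the variables $S_1$ and $S_2$ are binomial with means $\mu_1$ and $\mu_2$. Exactly $j-S_1-\chi+S_2$ particles end in $(-\infty,x+d]$, so
\[
\cE=\{S_1+\chi-S_2\ge1\}.
\]
A particle at or below $x$ ends above $x+d$ with probability at most $P(\de^{1/2}\ze>d)\le\Gamma$. This gives the first claim. Also $P_\be(\cE)\le E\xi^{\chi-1}E\xi^{S_1}E\xi^{-S_2}$, which gives \eqref{chern}.

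If $\be\in J$, then Lemma \ref{L:tube} and $d\ge-C\de^{1/2}$ give
\[
a\le P(x+d-\de^{1/2}\ze<B(s)\le x)\le CE(\de^{1/2}\ze-d)_+\le C\de^{1/2}\Gamma,
\]
where $\ze$ is independent of $B(s)$. Finally, $x+d-q(\be,t)-z=\int_\al^\be(w(\ga,s)-w(\ga,t))\,d\ga$, which gives \eqref{shift}.
\end{proof}

\begin{prop}\label{P:two}
For all $n\ge1$, $s<t$ in $I$, and $\la>0$,
\begin{align}
P(\cE)&\le C(1+m)\exp(-\la^2/(4m)),\label{few}\\
P(\cE)&\le C\exp\big(-c\min(\la^2,\la m^{1/2},n)\big).\label{many}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{L:RW} and \eqref{hoef}, $P(\cE)\le C(1+m)\Gamma+Cne^{-nb^2}\Gamma$. By \eqref{params}, $d_+^2\ge z^2/2-C\de$, so $\Gamma\le C\exp(-\la^2/(4m))$. This proves \eqref{few}.

For \eqref{many} we may assume $z\le1$. Indeed, $P(\cE)$ is nonincreasing in $\la$, and at $z=1$ the minimum is already at least $cn$. Let $c_1>0$ be a small constant, chosen below. We may also assume that $n$ is large and $c_1\la\ge1$, since otherwise the minimum is bounded. Let $\ka=\min(b/2,c_1\la n^{-1/2})$. By \eqref{hoef}, it suffices to bound $P_\be(\cE)$ for $|\be-\al|\le\ka$.

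Since $\ka\de^{1/4}\le c_1z$, \eqref{shift} gives $x+d\ge q(\be,t)+z/2$ when $c_1$ is small. As $w$ is bounded on $J\times I$, it follows that $y\ge\min(b/2,cz)\ge cz$. The ratios $(j-1)/(n\be)$ and $(n-j)/(n(1-\be))$ differ from $1$ by at most $C(\ka+n^{-1/2})\le Cc_1\la n^{-1/2}$, and the second is bounded below. Using $na\le Cm$, we obtain
\[
\mu_2-\mu_1\ge cnz-Cc_1m\la n^{-1/2}=nz(c-Cc_1\de^{1/4}),
\]
with $c$ and $C$ independent of $c_1$. Fix $c_1$ so small that the last factor is at least $c/2$. Now take $\xi=(\mu_2/\mu_1)^{1/2}$ in \eqref{chern}, or let $\xi\to\infty$ if $\mu_1=0$. Since $\mu_1\le Cm$,
\[
-\log P_\be(\cE)\ge(\mu_2^{1/2}-\mu_1^{1/2})^2\ge\big((Cm+cnz)^{1/2}-(Cm)^{1/2}\big)^2\ge c\min\Big(\frac{(nz)^2}m,nz\Big).
\]
By \eqref{params}, this is $c\min(\la^2,\la m^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:incr}]
We may assume $\la\ge1$. If $m\le\la^{2/3}$, then \eqref{few} gives $P(\cE)\le C\exp(-c\la^{4/3})$. Suppose that $m>\la^{2/3}$. Then \eqref{many} gives $P(\cE)\le C\exp(-c\min(\la^{4/3},n))$. If $z\le1$, then $n\ge nz\ge\la^{4/3}$, and the first bound of the theorem follows. The second follows as well when $n\ge\la$. When $n<\la$ we have $m\le T^{1/2}\la$, and it follows from \eqref{few}.
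\end{proof}

\section{Gap regimes and the exact modulus}\label{S:mod}

We first sharpen Theorem \ref{T:incr} at the critical size of increment.

\begin{prop}\label{P:upper}
For each $\theta>c_*$ there are $\eta,\de_0>0$ such that, for all $n\ge1$ and all $s,t\in I$ with $0<t-s\le\de_0$,
\begin{equation}\label{pair}
P(|F_n(t)-F_n(s)|>\theta\om_*(t-s))\le(t-s)^{1+\eta}.
\end{equation}
\end{prop}

\begin{proof}
We keep the notation of Section \ref{S:incr}, with $L=\log(1/\de)$ and $\la=\theta L^{3/4}$. Let $M$ be a large constant. If $m\le L^{1/2}/M$, then $\la^2/m\ge\theta^2ML$. If $m\ge ML^{1/2}$, then $\la m^{1/2}\ge\theta M^{1/2}L$ and $n\ge\de^{-1/2}$. So by Proposition \ref{P:two} we may fix $M$ such that $P(\cE)\le\de^2$ in both regimes, for all small $\de$.

It remains to treat $L^{1/2}/M<m<ML^{1/2}$. The asymptotics below are as $\de\to0$, uniformly in this regime. Both $nz$ and $z^2/\de$ are of order $L$, and so $d\sim z$. By \eqref{hoef}, at the cost of a probability $C\exp(-L^{4/3})$ we may assume $|\be-\al|\le L^{2/3}n^{-1/2}$. Then $\be\to\al$ and $|\be-\al|\de^{1/4}=o(z)$. By \eqref{shift} and the continuity of $w$, we get $y\sim z/w(t)$. Hence $\mu_2\ge(1-o(1))nz/w(t)$.

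Take $\xi=1/(m\Gamma)$ in \eqref{chern}. Then $\xi\to\infty$ and $\mu_1\xi\le C$, so
\[
P_\be(\cE)\le C(1+m)\exp\Big(-(1-o(1))\Big(\frac{nz}{w(t)}+\frac{z^2}{2\de}\Big)\Big).
\]
By the inequality of arithmetic and geometric means, and \eqref{params},
\[
\frac{nz}{w(t)}+\frac{z^2}{2\de}\ge3\Big(\frac{(nz)^2}{4w(t)^2}\cdot\frac{z^2}{2\de}\Big)^{1/3}=\frac32\,w(t)^{-2/3}\la^{4/3}\ge(\theta/c_*)^{4/3}L.
\]
Since $\theta>c_*$ and $m\le ML^{1/2}$, the proposition follows.
\end{proof}

The chaining argument of L\'evy converts this into a uniform bound. It is recalled in the appendix.

\begin{lemma}\label{L:chain}
Suppose \eqref{pair} holds for some $\theta,\eta,\de_0>0$, for all $n$ and all $0<t-s\le\de_0$. Then for every $\theta'>\theta$, $\lim_{h\downarrow0}\sup_nP([F_n]_{\om_*,h}>\theta')=0$.
\end{lemma}

For the matching lower bound, we open a gap in front of the tagged particle by a change of variables.

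\begin{prop}\label{P:lower}
For each $\theta\in(0,c_*)$ there is $\ka>0$ such that, with $\de_n=\ka n^{-2}\log n$,
\[
P\big(F_n(s+\de_n)-F_n(s)\ge\theta\om_*(\de_n)\text{ for some }s\in[T_0,T-\de_n]\big)\to1.
\]
\end{prop}

\begin{proof}
Choose $0<w_1<\max_Iw$ and $\si\in(0,1)$ such that $\si(2\si/3)^{3/4}w_1^{1/2}>\theta$. Choose a nondegenerate compact interval $I'\subset I\cap(0,\infty)$ on which $w(t)>w_1$. Set
\[
g=\frac{4\si w_1\log n}{3n},\qquad\de=\de_n=\frac{4\si w_1^2\log n}{3n^2},\qquad R=\frac{\log^2n}n,\qquad\De=n^{-1-\si}.
\]
Then
\begin{equation}\label{choice}
\frac{ng}{w_1}=\frac{4\si}3\log n,\qquad\frac{g^2}{2\de}=\frac{2\si}3\log n,\qquad\frac{n^{1/2}g}{\om_*(\de)}\to(2\si/3)^{3/4}w_1^{1/2}.
\end{equation}
Starting from $t_0=\min I'$, let $s_k=t_{k-1}+\De$ and $t_k=s_k+\de$ for $1\le k\le k_n$, where $k_n$ is the last index with $t_k\in I'$. Thus $k_n\ge cn^{1+\si}$. Let $\cF_k$ be generated by the particles up to time $t_k$, and let
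\[
E_k=\{Q_n(t_k)-Q_n(s_k)\ge\si g\}.
\]
Since $|q(t_k)-q(s_k)|\le C\de^{1/2}=o(g)$, it suffices by \eqref{choice} to show that, with probability tending to one, some $E_k$ occurs. All estimates below are uniform in $k$.

\emph{Typical configurations.} Let $X=(B_i(s_k))_{i\le n}$. Given $\cF_{k-1}$, it has a Gaussian density $\phi$ with mean $(B_i(t_{k-1}))_{i\le n}$ and covariance $\De$ times the identity. For $x\in\RR^n$, let $M(x)$ be the number of coordinates in $(x_{j:n},x_{j:n}+R]$. Let $\cA$ be the set of $x$ with distinct coordinates such that
\[
M(x)\le nR/w_1,\qquad\max_i|x_i-B_i(t_{k-1})|\le\De^{1/2}\log n.
\]
Given $U_{j:n}(s_k)=\be$ with $|\be-\al|\le n^{-1/4}$, the variable $M(X)$ is binomial with mean asymptotic to $nR/w(s_k)$, which tends to infinity. By Chebyshev's inequality, \eqref{hoef} and a Gaussian tail bound, $P(X\in\cA)\to1$. Put $p_k=P(X\in\cA\mid\cF_{k-1})$.

\emph{Opening a gap.} Define $\cT x$ by replacing each coordinate $x_i\in(x_{j:n},x_{j:n}+R]$ with
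\[
x_i+g\big(1-(x_i-x_{j:n})/R\big),
\]
and leaving the others fixed. This compresses $(x_{j:n},x_{j:n}+R]$ onto $(x_{j:n}+g,x_{j:n}+R]$. It preserves $x_{j:n}$, so $\cT$ is injective. Once the index of the $j$-th smallest coordinate and the set of moved indices are specified, $\cT$ is affine, with determinant $(1-g/R)^{M(x)}$. On $\cA$ this is at least $n^{-4\si/3-o(1)}$, by \eqref{choice}. Also, on $\cA$,
\[
\Big|\log\frac{\phi(\cT x)}{\phi(x)}\Big|\le M(x)\,\frac{g(\De^{1/2}\log n+g)}{\De}\le Cn^{-(1-\si)/2}\log^4n\to0.
\]
A change of variables therefore gives $P(X\in\cT\cA\mid\cF_{k-1})\ge n^{-4\si/3-o(1)}p_k$.

\emph{Crossing the gap.} Condition on the past up to time $s_k$, and suppose $X\in\cT\cA$. The Brownian particle at $X_{j:n}$ gains at least $g$ during $[s_k,t_k]$ with probability $n^{-2\si/3-o(1)}$, by \eqref{choice}. Independently, the probability that one of the $n-j$ particles above it ends below $X_{j:n}+\si g$ is at most
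\[
\frac{nR}{w_1}\exp\Big(-\frac{(1-\si)^2g^2}{2\de}\Big)+n\exp\Big(-\frac{(R-g)^2}{2\de}\Big)\to0.
\]
If the first event occurs and the second does not, then $n-j+1$ particles end at or above $X_{j:n}+\si g$, so $E_k$ occurs. Hence
\[
P(E_k\mid\cF_{k-1})\ge n^{-2\si-o(1)}p_k,
\]
with a deterministic $o(1)$.

\emph{Summing over $k$.} Since $E(1-p_k)\to0$, Markov's inequality shows that $\sum_kp_k\ge k_n/2$ with probability tending to one. On that event, $\Sigma:=\sum_kP(E_k\mid\cF_{k-1})\ge n^{1-\si-o(1)}$. The sequence
\[
1_{E_1^c\cap\cdots\cap E_k^c}\exp\Big(\sum_{i\le k}P(E_i\mid\cF_{i-1})\Big)
\]
is a supermartingale started at $1$, because $(1-p)e^p\le1$. So for every $A>0$, the probability that no $E_k$ occurs is at most $e^{-A}+P(\Sigma<A)$. Let $n\to\infty$ and then $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mod}]
Part (i) follows from Proposition \ref{P:upper}, Lemma \ref{L:chain} and Proposition \ref{P:lower}.

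We know that $F_n\To F$ in $C(I)$, by Proposition \ref{P:away} if $T_0>0$ and by Theorem \ref{T:main} if $T_0=0$. Let $A_h(g)$ be the supremum of $|g(t)-g(s)|/\om_*(t-s)$ over $t-s\ge h$. This functional is continuous on $C(I)$, it increases to $[g]_{\om_*}$ as $h\downarrow0$, and $[g]_{\om_*}=A_h(g)\vee[g]_{\om_*,h}$. By the upper bound just proved, the variables $[F_n]_{\om_*}$ are tight. Moreover,
\[
\big|[F_n]_{\om_*}-(A_h(F_n)\vee c_*)\big|\le\big|[F_n]_{\om_*,h}-c_*\big|.
\]
Letting $n\to\infty$ and then $h\downarrow0$ proves (ii).

If $\om/\om_*\to\infty$, then the sets $\{g:\|g\|_\infty+[g]_{\om_*}\le M\}$ are compact in $C_\om(I)$, by the Arzel\`a--Ascoli theorem. So $\{F_n\}$ is tight in $C_\om(I)$, and converges there to $F$.

Conversely, suppose $F_n\To F$ in $C_\om(I)$. Then $\{F_n\}$ is tight in that space. By Dini's theorem, $[g]_{\om,h}\to0$ uniformly on its compact sets. Take $\de_n$ from Proposition \ref{P:lower}, with $\theta=c_*/2$. Then $[F_n]_{\om,\de_n}\to0$ in probability, while $[F_n]_{\om,\de_n}\ge\theta\om_*(\de_n)/\om(\de_n)$ with probability tending to one. Hence $\om(\de_n)/\om_*(\de_n)\to\infty$. Both moduli are monotone and $\om_*(\de_{n+1})/\om_*(\de_n)\to1$, so $\om(h)/\om_*(h)\to\infty$ as $h\downarrow0$.
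\end{proof}

\begin{remark}\label{R:sharp}
If Theorem \ref{T:incr} held with an exponent larger than $4/3$, then \eqref{pair} would hold for every $\theta>0$. By Lemma \ref{L:chain}, this would contradict Theorem \ref{T:mod}(i).

We do not claim that (H) is necessary, but its H\"older order cannot be lowered. Let $\al=1/2$, and let $\nu$ have an even density equal to $1+|x|^\ga$ near $0$, with $0<\ga<1/2$. Theorem \ref{T:main} applies, and $w(0)-w(t)\ge ct^{\ga/2}$ for small $t$. Since $\|F(t)\|_2=w(t)/2$, we get $\|F(t)-F(0)\|_2\ge ct^{\ga/2}$. This is incompatible with \eqref{conj}.
\end{remark}

\appendix
\section{Appendix}

Here we supply the four elementary proofs that were postponed.

\begin{proof}[Proof of Lemma \ref{L:kernel}]
Let $\ph$ be the standard normal density, and let $X=(x-B(0))/r$. Then $ru(x,t)=E\ph(X)$ and $\pa_t\Phi(x,t)=-E[X\ph(X)]/(2t)$. Every unit interval has probability at most $\La(r)$ under the law of $X$. This gives (a).

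Let $|y-x|\le r$. Given $B(0)$, the probability that $1_{\{B(0)\le y\}}\ne1_{\{B(t)\le x\}}$ is at most $1$ if $|X|\le1$, and equals $\int_{|X|}^\infty\ph$ if $|X|>1$. In both cases it is at most $C\ph(X)$. Hence
\begin{equation}\label{sides}
E|1_{\{B(0)\le y\}}-1_{\{B(t)\le x\}}|\le Cru(x,t),
\end{equation}
which gives (b).

For (c), take $x=y=q(\be,t)$. Then $\{U(t)\le\be\}=\{B(t)\le x\}$ and $\{B(0)\le x\}=\{U(0)\le\Phi(x,0)\}$. So $\psi(\be,t)$ is at most the left side of \eqref{sides} plus $|\Phi(x,0)-\Phi(x,t)|$. Now use (b) and (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bracket}]
By Lemma \ref{L:kernel}(a), for $s,t\in[a,ea]$,
\[
|U(t)-U(s)|\le Ca^{-1/2}|Y(t)-Y(s)|+C|t-s|/a\le A\,(|t-s|/a)^{1/3},
\]
where, by scaling, $A$ is a random variable with $EA\le C$. Let $0<h\le1$. Cover $[a,ea]$ by $O(h^{-6})$ subintervals of length at most $ah^6$. If $t$ lies in the one with left endpoint $s$, and $ih\le\be\le(i+1)h$, then
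\[
1_{\{U(s)\le(i-1)h,\ A\le1/h\}}\le1_{\{U(t)\le\be\}}\le1_{\{U(s)\le(i+2)h\text{ or }A>1/h\}}.
\]
There are $O(h^{-7})$ such brackets, and each has squared $L^2$ width at most $(3+EA)h$. Take $h=c\ep^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:tube}]
For $t>0$, $q$ is smooth by the implicit function theorem, $w>0$, and $u\le Ct^{-1/2}$. This settles every compact interval of positive times. So it suffices to treat $I=[0,\tau]$ for some small $\tau$, under the second alternative in (H).

Let $x_0=q_0(\al)$. Using a smooth cutoff, write $\nu=f(x)\,dx+\nu'$, where $f\ge0$ is compactly supported and $1/2$-H\"older, $f(x_0)>0$, and $\nu'$ vanishes near $x_0$. The contribution of $f$ to $u(x,t)$ is $Ef(x+t^{1/2}\ze)$. Near $(x_0,0)$, the contribution of $\nu'$ has bounded derivatives and tends to zero with $t$. Hence on some rectangle $[x_0-\rho,x_0+\rho]\times[0,\tau]$, with $u(\cdot,0)=f$,
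\[
c\le u\le C,\qquad|u(x,t)-u(x',s)|\le C(|x-x'|^{1/2}+|t-s|^{1/4}).
\]
Lemma \ref{L:kernel}(b), applied with the law of $B(s)$ in place of $\nu$, gives $|\Phi(x,t)-\Phi(x,s)|\le C|t-s|^{1/2}$ on this rectangle. Since $\Phi(x_0,0)=\al$, we may choose $b$ and reduce $\tau$ so that $|q(\be,t)-x_0|\le\rho/2$ on $J\times[0,\tau]$.

Taking $x=q(\be,s)$ and using $u\ge c$ gives the bound on $q$. The claims about $w(\be,t)=1/u(q(\be,t),t)$ follow from it and from the H\"older bound on $u$. The last claim follows from $u\le C$ if $r\le\rho/2$, and is trivial otherwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:chain}]
Fix a positive integer $R$, and let $\Pi_k=I\cap(T_0+2^{-k}\mathbb Z)$. Let $k_0$ be large. By \eqref{pair}, outside an event of probability at most $C_R2^{-\eta k_0}$ we have $|F_n(t)-F_n(s)|\le\theta\om_*(t-s)$ for all $k\ge k_0$ and all $s<t$ in $\Pi_k$ with $t-s\le(R+1)2^{-k}$.

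Let $s,t\in I$ satisfy $R2^{-k-1}<t-s\le R2^{-k}$ for some $k\ge k_0$. Round $s$ and $t$ down to $\Pi_k,\Pi_{k+1},\ldots$ in turn. Since $F_n$ is continuous and $\sum_{i>k}\om_*(2^{-i})\le C\om_*(2^{-k})$, outside the same event
\[
|F_n(t)-F_n(s)|\le\theta\om_*\big((1+2/R)(t-s)\big)+C\theta\om_*\big(2(t-s)/R\big).
\]
For each $a>0$, $\om_*(ah)/\om_*(h)\to a^{1/4}$ as $h\downarrow0$. So the right side is at most $\theta'\om_*(t-s)$ if $R$ and then $k_0$ are large enough.
\end{proof}

\end{document}
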